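# Near-Optimal Anomaly Search with Multiple Plays and Switching Costs in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the search for one anomalous process among $M$, when at most $K$ can be observed at a time and the Bayes risk charges for delay, switching and a wrong declaration. Existing policies are optimal only in the limit where the delay cost $c$ vanishes and the system stays fixed. We show that, for every $K$ and $\epsilon>0$, a policy whose risk is at most $1+\epsilon$ times the minimum can be computed in randomized time $F(K,\epsilon)\,\mathrm{poly}(M,\log(1/c))$. No limit is taken. The prior is arbitrary, and the observation distributions and switching costs may differ across processes. We also show that the exact minimum is NP-hard to compute. With two anomalies and an arbitrary prior, it is NP-hard even to approximate within some constant factor.

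**Index Terms:** Anomaly detection, controlled sensing, switching costs, approximation schemes.

## I. Introduction

A target is hidden in one of $M$ cells. Probing a cell returns a noisy observation whose distribution depends on whether the target is there. The decision maker has $K$ probing machines. It pays $c$ per time step, pays a switching cost whenever it starts probing a cell, and loses 1 if its final declaration is wrong. The expected total is the Bayes risk. Lambez and Cohen [1] studied this model for identical cells, motivated by spectrum scanning and intrusion detection.

### A. Connection with Sequential Design of Experiments

The problem is an instance of Chernoff's sequential design of experiments [2]. Asymptotically optimal search policies were given in [3]–[5]. Switching costs were added in [6], [7], and the CCS policy of [1] handles multiple plays. For general experiments, higher-order terms are studied in [8]–[10].

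These results fix the system and let the error probability vanish. Their leading term is the cost of confirming a target that has already been found. With a uniform prior and fixed distributions, finding the target takes order $M/K$ steps and confirming it takes order $\log(1/c)$. The leading term therefore dominates only when $c$ is exponentially small in $M/K$.

Outside this limit, exact solutions require special structure [11]. Even for Brownian observations, probing the most likely cell can be suboptimal [12]. Lambez and Cohen list optimal search under general distributions as open, and turn to asymptotics because the dynamic program has exponential size.

### B. Main Results

We construct a policy, called Staged Fluid Sensing (SFS), whose risk is within a factor $1+\epsilon$ of optimal on every instance. To our knowledge, this is the first polynomial-time approximation scheme for the problem, even for $K=1$ without switching costs.

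The proof has two parts. The first solves a problem with one cost scale to additive accuracy. We assign sizes to the cells, with bounded total, and replace each cell by a finite Markov chain. Boundedly many cells are big. The others act as a fluid from which the target may emerge, which leaves a decision problem of constant size.

The second part turns additive accuracy into relative accuracy. The optimal risk may be tiny and spread over many cost scales, so we run stages with growing budgets. Each restart could pay again for the errors of earlier stages. We rule this out by using the earlier stages themselves as a confirmation test.

The result concerns one target and fixed $K$. The factor $F$ is of tower type, so SFS is not proposed for practical use.

### C. Other Related Work

Gan, Jia and Li [13] give polylogarithmic approximations for general active testing under a separation assumption. Constant factors are known for bandits and Markov games with switching costs [14], [15]. In those models the payoff of a chain depends on its own state, whereas the loss of a declaration here depends on all the likelihood ratios. Approximation schemes exist for Pandora's box with nonobligatory inspection [16], [17], where one inspection reveals a box completely.

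We borrow several devices. Grouping small stochastic items by signature comes from [18], [19], and restarting on a shifted geometric grid from [20]. Discarding a middle range of sizes is standard in scheduling [21]. The wrap-around rule, which CCS also uses, is McNaughton's [22].

## II. System Model and Problem Statement

There are $M\ge2$ cells. Cell $i$ has prior probability $\pi_i>0$, switching cost $s_i\ge0$, and mutually absolutely continuous distributions $f_i,g_i$. Under hypothesis $H_m$, samples from cell $m$ follow $g_m$ and samples from each other cell $i$ follow $f_i$, all independently. We write $\mathbf P_m,\mathbf E_m$ for this law, and $\mathbf P_0,\mathbf E_0$ for the law with no target.

At time $t$, a policy $\Gamma$ probes a set $\phi(t)$ of at most $K$ cells and pays $c+\sum_{i\in\phi(t)\setminus\phi(t-1)}s_i$, where $0<c<1$ and $\phi(0)=\emptyset$. It stops with total cost $C$ and declares a cell $\delta$. Its Bayes risk is
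$$R(\Gamma)=\sum_m\pi_m\mathbf E_m\big[C+\mathbf 1\{\delta\ne m\}\big],\qquad R^*=\inf_\Gamma R(\Gamma).\tag{1}$$

Let $L_i(n)$ be the product of $g_i/f_i$ over the first $n$ samples of cell $i$, and let $L_i$ be the product over the samples read so far. Put
$$h_i=-\log\int\sqrt{f_ig_i},\qquad \theta_i=\lceil1/h_i\rceil,\qquad \kappa_i=s_i+c\theta_i,\qquad\bar\kappa_i=\min\{\kappa_i,1\}.$$
Thus $\kappa_i$ is the cost of one informative visit to cell $i$.

The algorithm is given $c$ and all $\pi_i,s_i,\theta_i$. Real arithmetic takes unit time, and so does simulating $\log L_i(n)$ under $f_i$ or $g_i$. For Gaussian, Rayleigh, Poisson or finite-alphabet observations, this is one draw of a sufficient statistic.

Constants in $O(\cdot)$ depend only on $K$. To *cut* a policy at $B$ means to stop it, without a declaration, just before its cost would exceed $B$.

## III. The Staged Fluid Sensing (SFS) Policy

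SFS is a sequence of stages, each using fresh samples. A stage either declares a cell or *passes*, written $\delta=\varnothing$. Given weights $p_m,\beta_j\ge0$ and a price $B\le1$, a stage is designed to nearly minimize
$$J=\sum_mp_m\mathbf E_m\big[C+B\,\mathbf 1\{\delta\ne m\}\big]+\sum_j\beta_j\mathbf P_j(\delta\notin\{j,\varnothing\}).\tag{2}$$
Let $J^*$ be the infimum, and let $|p|=\sum_mp_m$.

### A. Design of a Single Stage

Rescale costs and weights so that $B=|p|=1$. For a small $\eta>0$, put
$$H=\eta^{-1},\qquad\Omega=2\eta^{-7},\qquad G=\Omega\eta^{-4},\qquad D=G\Omega\eta^{-2}.$$

**1) (Assigning sizes:)** Let $e_{j,-1}=0$, and let $e_{jk}=\min\{1,s_j+2^kc\theta_j\}$ for $k=0,1,\dots$ until the value 1 is reached. If $0<e_{jk}<1$, find an empirical quantile $z_{jk}$ with
$$\mathbf P_0\big(L_j(2^k\theta_j)\le z_{jk}\big)\ge\tfrac18,\qquad\mathbf P_0\big(L_j(2^k\theta_j)<z_{jk}\big)\le\tfrac14.$$
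The *level* of $(j,k)$ is $\beta_j/e_{j0}$ if $k=-1$, zero if $e_{jk}=1$, and $\beta_jz_{jk}/e_{jk}$ otherwise.

Start every cell at index $k_j=-1$. Repeatedly let $\lambda$ be the largest current level, and move a cell attaining it to its next index of level at most $\lambda$. Stop when $\lambda=0$, or when the numbers $\xi_j=e_{jk_j}$ sum to at least $\eta^{-4}$. Current levels are then at most $\lambda$, and levels already passed are at least $\lambda$.

Call $j$ *eligible* if $p_j\ge\eta^7\bar\kappa_j$. Its *size* is
$$\omega_j=\xi_j+\eta^{-7}p_j\mathbf 1\{j\text{ eligible}\}.$$
The sizes sum to at most $\Omega$. Cells of size zero are *frozen* and satisfy $\beta_j\le\lambda\bar\kappa_j$. All others satisfy $\omega_j\ge\bar\kappa_j$. Let $\beta_F$ be the sum of $\beta_j$ over frozen cells. Add a dummy cell 0 with $\beta_0=\lambda+\beta_F$, $\omega_0=1$ and $L_0\equiv1$.

**2) (Separating big and small cells:)** Given $\bar\omega>0$, let $\Delta=\eta\bar\omega/\Omega$ and $N_r=\lceil10H/\Delta\rceil$. Write $O_*(\cdot)$ when constants may depend on $K,\eta,\bar\omega$. Choose $\gamma<1/D$ so small that every $O_*(\gamma)$ term in the Appendix is at most $\eta$. Put $\underline\omega=(\gamma/n_*)^2$, where $n_*$ is the bound on the number of nodes in Step 3.

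Iterating $\bar\omega\mapsto\underline\omega$ from $1/D$ gives disjoint intervals $(\underline\omega,\bar\omega)$. Call a non-frozen cell *medium* if $\omega_j$ or $s_j$ lies in the interval. Among the first $\lceil2\Omega G\rceil+1$ intervals, one avoids $c$ and has medium cells of total size at most $1/G$. Fix it.

The remaining non-frozen cells are *big* if $\omega_j\ge\bar\omega$ and *small* if $\omega_j\le\underline\omega$. A big cell is *sticky* if $s_j\ge\bar\omega$. Other big and small cells have $s_j\le\underline\omega$. The *candidates* are the eligible big and small cells. For the rest of the design, move the weights $p_j$ of all other cells to a weight $p_0$ on "no target".

Steps 3–5 assume $c\le\underline\omega$; the other case is treated after Step 6. We measure time in cost units, so one sample lasts $c$. Changing $\gamma$ and $\Delta$ by a factor at most 2, we make $\gamma/c$ and $\Delta/\gamma$ integers.

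**3) (Discretizing the evidence:)** A big cell has *long checkpoints* at the sample counts $l\Delta/c$, $0\le l\le N_r+2$.

For a small cell, let $\ell_j=\lceil\omega_j/(Dc)\rceil$ and draw an independent offset $U_j$ uniformly from $\{1,\dots,\ell_j\}$. Its *short checkpoints* are $0,U_j,U_j+\ell_j,\dots$, up to the first that is at least $D\omega_j/c$. The cell *crosses* at the first short checkpoint where $L_j>D$. It is *live* until it crosses or reaches its last short checkpoint. A small target that crosses at $n$ has long checkpoints $n+l\Delta/c$.

The samples between consecutive checkpoints form a *chunk*. A small cell has at most $D^2+2$ short chunks, each lasting at most $2\omega_j$.

For each cell and each short or long index, partition the axis of $\log L_j$ into boundedly many intervals, called *labels*. Lemma 3 constructs them with the following properties.

- **(P1)** Each partition has cuts at $\log D$ and along a grid of mesh $\gamma$ covering $[\log\gamma,-\log\gamma]$. The short partitions refine the first long one.
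- **(P2)** Each chunk has stochastic matrices $q^f,q^g$ with entries in a fixed finite set. From any value in a label, the law of the next label under $f_j$ or $g_j$ is within total variation $\gamma$ of the corresponding row.
- **(P3)** Let $\psi_{jm}(n,n')=\min\{G,\ \beta_jL_j(n)/(\omega_jp_mL_m(n'))\}$. There is one table $\bar\psi$ of bounded size, with entries in $[0,G]$, in which the label of $j$ selects a row and the label of $m$ selects a column, such that
$$\sum_m\sum_{j\ne m}\sum_{n,n'}p_m\omega_j\,\mathbf E_m\big|\psi_{jm}(n,n')-\bar\psi\big|\le\eta.$$
Here $m$ is a candidate, $j$ is big, small or the dummy, and $n,n'$ range over their possible checkpoints.

The *type* of a small cell records its matrices, the positions of its labels in (P1), and their rows and columns. It also records $p_j$, $s_j$ and the short chunk durations, each divided by $\omega_j$ and rounded down to a multiple of $\gamma$.

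A *node* $u$ consists of a type, a short index and a label. The number of nodes is bounded in terms of $K,\eta,\bar\omega,\gamma$. A live node determines the three rounded ratios $\bar p_u,\bar s_u,\bar t_u$, and a value $\bar L_u$ within $2\gamma D$ of $L_j$. For a crossing node $u'$, put $w(u,u')=\bar p_u\bar L_uq^g(u,u')$. Every small cell $j$ at $u$ then satisfies
$$\sum_{u'\text{ crossing}}\big|p_jL_j\,\mathbf P_j(u'\mid L_j)-\omega_jw(u,u')\big|=O_*(\gamma)\,\omega_j.\tag{3}$$

**4) (Solving a finite game:)** The hidden state of this one-player game is a big candidate $m$ with probability $p_m$, "none" with probability $p_0$, or "small" with the remaining probability $p_s$. The labels of a big cell follow $q^g$ if it is the target and $q^f$ otherwise. Small cells are represented by masses $\mu_u$, with the size of each cell initially placed at its initial node.

The *long cells* are the big cells and, once it is announced in (d), the small target. Each has a clock $\tau_i$ starting at 0. There are at most $N_r$ rounds, played as follows.

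(a) The player picks a set $\mathcal A$ of at most $K$ sticky cells with $s_i\le H$. It pays $s_i$ for those absent from the previous set.

(b) It sees the labels of each long cell up to index $\lfloor\tau_i/\Delta\rfloor+2$, except for sticky cells that have never been in $\mathcal A$.

(c) It advances the clocks by amounts $a_i\in[0,\Delta]$, with $a_i=0$ for sticky cells outside $\mathcal A$. It picks probabilities $\alpha_u$ of starting a visit and $\alpha'_u$ of continuing one, both zero unless $u$ is live. All these numbers are multiples of $\gamma$. The starts $\sigma$, arrivals $r$ and departures $\nu$ are
$$\sigma_u=\alpha_u\mu_u,\qquad r_{u'}=\sum_u\nu_uq^f(u,u'),\qquad\nu_u=\sigma_u+\alpha'_ur_u.\tag{4}$$
The masses become $\mu+r-\nu$. The player pays $\sum_u\bar s_u\sigma_u+\Theta$, where
$$\Theta=\max\Big\{\max_ia_i,\ \frac{\sum_{i\notin\mathcal A}a_i+\sum_u\bar t_u\nu_u}{K-|\mathcal A|}\Big\}.$$
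If $|\mathcal A|=K$, we require $\alpha=0$ and $a_i=0$ outside $\mathcal A$, and omit the fraction.

(d) If the state is "small", the numbers $\nu_uw(u,u')$ are added, in a fixed order, to a running sum. When this sum first exceeds a hidden uniform variable on $[0,p_s]$, the current pair $(u,u')$ is *announced*. The target becomes a long cell that starts from $u'$ and follows $q^g$.

Between rounds, the player may stop and name a big candidate, the announced target, or nothing. The loss is 1 unless it names the target $m$. In that case the loss is
$$\min\Big\{1,\ \sum_{j\ne m,\ j\text{ big or }0}\omega_j\bar\psi+\sum_u\mu_u\bar\psi\Big\},\tag{5}$$
with long cells read at their last revealed labels. The game has bounded size, and we solve it by backward induction.

**5) (Probing:)** Follow an optimal deterministic strategy, feeding it the real labels. Cells in $\mathcal A$ keep their machines for the whole round, and unneeded samples are discarded unread.

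Each long cell is sampled for time $a_i$ per round. It also receives an initial buffer of duration $2\Delta$: at the start if it is big and not sticky, on first entering $\mathcal A$ if it is sticky, and on announcement if it is small. Its samples are read only when their labels are due.

Non-sticky long cells fill the other $K-|\mathcal A|$ machines one after another, wrapping around at time $c\lceil\Theta/c\rceil$. Each small cell starts and continues a visit by independent coins with biases $\alpha,\alpha'$. Visits are assigned to machines as these become free.

Until an announcement occurs, each small candidate $j$ that crosses is tested at the end of the round. We use the test of Lemma 2 with thresholds $\eta^2$ and $\Omega/(\eta^2\omega_j)$. If it accepts, the cell is announced.

**6) (Decision:)** Suppose the strategy names $m$. Compute $\Sigma=\sum_{j\ne m}\omega_j\psi_{jm}$ over big, small and dummy cells, at their last checkpoints read. If $\Sigma\ge1$, pass.

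Otherwise, *suppress* all medium cells and all cells with $\psi_{jm}=G$. This means sampling $j$ in blocks of $2^{\max\{k_j,0\}}\theta_j$ until $\beta_jL_j\le\lambda\omega_j$. Pass if this would cost more than $\eta$ or take more than $M/\eta$ blocks in total. Then, using all samples read, declare $m$ if
$$Z_m:=\sum_{j\ne m,\ j\ge1}\beta_jL_j<p_mL_m,$$
and otherwise pass. The whole stage is cut at $H$.

If $c\ge\bar\omega$, there are no small cells and at most $H/\bar\omega$ time steps. We then make every sample a checkpoint. The game is the original probing problem on the big cells, with budget $H$, labels as observations, and loss (5). Step 6 is unchanged.

**Proposition 1.** *For every $\epsilon'>0$ there is $\eta=\eta(K,\epsilon')$ with the following property. If the empirical estimates are accurate, then with probability at least $1/2$ over the offsets, the stage satisfies $J\le J^*+\epsilon'B|p|$. Its cost is always at most $HB$.*

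We repeat the design and keep the stage with the smallest simulated $J$.

### B. Combining the Stages

Let $1/\epsilon$ be a large integer and $\Lambda=\epsilon^{-4/\epsilon}$. Let $b_0\le1/\Lambda$ be sufficiently small in terms of $K,\epsilon$.

**1) (Guessing:)** Try all combinations of

- a power of two $R_0\in[c,4]$;
- $b=b_0^{80^i}$ with $0\le i\le1/\epsilon$;
- an integer $0\le l<1/\epsilon$;
- a multiple $v\in[0,1]$ of $b^7$.

Put $B_N=b^{24}\epsilon^{4l}$ and $B_k=B_N\Lambda^{k-N}$, where $N\ge1$ is least such that $B_0\le c$. Let $\zeta=b^7/N^2$ and
$$T=\{j:\pi_j\le b^{-6}R_0\bar\kappa_j\},\qquad\Pi=\sum_{j\in T}\pi_j.$$
The cells of $T$ are too costly, relative to their priors, for the first $N$ stages to test. The number $v$ guesses their optimal risk per unit of prior.

**2) (Designing the stages:)** Start with $p^1=\pi$. For $k\le N$, design stage $k$ with weights $p^k$, price $B_k$, and $\beta_j=p^k_j(1-v\mathbf 1\{j\in T\})$. For each $m$, multiply $p_m^k$ by an upper estimate of $\mathbf P_m(\text{stage }k\text{ passes})$ to obtain $p_m^{k+1}$. The estimate is at most 1 and has error at most $\zeta$.

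Design stage $N+1$ with weights $p^{N+1}$, price 1 and $\beta=0$. If it passes, declare any cell.

Each stage $k\le N+1$ is designed to additive accuracy $\epsilon B_{k-1}|p^k|$. Let $J_k$ be its value in (2), and let $\hat J_k$ be an upper estimate of $J_k$ with the same accuracy.

**3) (Selection:)** Give each guess the score
$$\hat R=\sum_{k\le N+1}\hat J_k+v\sum_{j\in T}(\pi_j-p_j^{N+1})+N\zeta\Pi.\tag{6}$$
Give immediate declaration the score $1-\max_m\pi_m$. Output the policy with the smallest score, together with that score.

### C. Performance Analysis

**Theorem 1.** *Fix $K$ and $\epsilon>0$, and run the design with its accuracy parameter sufficiently small in terms of $K,\epsilon$. On every instance, with probability at least $2/3$, the output $(\Gamma,\hat R)$ satisfies the following statements.*

1. *(Certified risk:) $R(\Gamma)\le\hat R$.*
2. *(Near-optimality:) $\hat R\le(1+\epsilon)R^*$.*
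3. *(Polynomial complexity:) The design takes time $F(K,\epsilon)\,\mathrm{poly}(M,\log(1/c))$, where the degree of the polynomial is absolute.*

*Proof sketch.* The full proof is in the Appendix. Lemma 5 shows that the game can imitate an optimal stage, and Lemma 6 shows that real machines can imitate the game. This gives Proposition 1. Lemmas 7–10 then split the risk of an optimal policy among the stages, so that its errors are paid for only once. ∎

Letting $\epsilon$ decrease slowly gives a polynomial-time design with $R(\Gamma)/R^*\to1$ along every sequence of instances with $M+1/c\to\infty$ and fixed $K$.

## IV. Hardness Results

**Theorem 2.** *The following hold even for binary observations with the same $f,g$ in every cell.*

1. *For $K=2$, computing $R^*$ is NP-hard.*
2. *Suppose there are two targets with an arbitrary joint prior, and both must be declared. Approximating the minimal risk within some constant factor is NP-hard, even for $K=1$ without switching costs.*

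*Proof.* 1) Take a Partition instance $a_1,\dots,a_n$, and let $q=1/\sum_ia_i$. Choose rationals $b_i$ with $|b_iq(1-q)^{a_i-1/2}-1|\le q/10$. The function $F_i(k)=k+b_i(1-q)^k$ has increments $1-b_iq(1-q)^k$. It is therefore minimized at $a_i$, and exceeds its minimum by at least $q/3$ at all other integers.

For small $\zeta$, set $g(1)=q$, $f(1)=\zeta^2$, $c=2\zeta$, $\pi_i=\zeta b_i$ and $s_i=\zeta q/(8n)$. Cell $n+1$ has the remaining prior and switching cost 1.

A deterministic policy of risk $O(\zeta)$, on seeing only zeros, follows a bounded schedule that avoids cell $n+1$ and then declares that cell. Conversely, we can follow any such schedule and declare a cell that shows a 1, if there is one. Hence $R^*/\zeta$ equals, up to $\zeta$ times a quantity exponential in the input length, the minimum over schedules of
$$2\cdot\text{length}+\tfrac{q}{8n}\cdot\text{number of visits}+\sum_ib_i(1-q)^{n_i},$$
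where $n_i$ counts the samples of cell $i$.

This minimum is $\sum_iF_i(a_i)+q/8$ if some schedule has no idle machine and visits each cell $i$ once, for $a_i$ steps. That happens exactly when a partition exists. Otherwise the minimum is larger by at least $q/(8n)$. A value of $\zeta$ with polynomially many bits separates the two cases.

2) We use a padding argument for min-sum vertex cover, following [23]. Take a cubic graph on $n$ vertices with minimum vertex cover $\tau$, and add $k n$ isolated edges. The $M$ vertices are the cells, and the targets are the ends of a uniformly chosen edge from the resulting edge set $E$. Let $c=M^{-2}$, and let each observation be wrong with probability $M^{-4}$.

Let $\mu$ be the minimum, over vertex orders, of the sum of the times at which the edges are first covered. Then $R^*=c(\mu/|E|+O(1))$. For the upper bound, follow the best order until a 1 appears, and then probe at most three neighbors. For the lower bound, follow a policy along zero answers for at most $M$ steps. If it stops, it errs on all uncovered edges but one, and an error costs $1\ge cM$.

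After $t$ vertices, at least $\tau+kn-t$ edges are uncovered. Comparing with the order that lists a minimum cover first gives
$$0\le\mu-\tbinom{kn+1}2-kn\tau\le3n^2/2.$$
A $(1+k^{-2})$-approximation of $R^*$ thus determines $\tau\ge n/2$ to within $O(n/k+1)$. For a large constant $k$ this is NP-hard, since vertex cover in cubic graphs is NP-hard to approximate within some constant factor [24]. ∎

## V. Conclusions

For one target and any fixed number of plays, the Bayes risk of anomaly search can be minimized to any relative accuracy in polynomial time, although exact minimization is NP-hard. Three questions remain open: polynomial dependence on $K$, several targets under a uniform prior, and a practical dependence on $\epsilon$.

## VI. Appendix

Until the final paragraph, we assume that all empirical estimates have their stated accuracy.

### A. Preliminaries

**Lemma 1 (Cost of information).** *Fix $m\in\{0,\dots,M\}$ and a policy with $C\le B$. For $i\ne m$, let $d_i=\mathbf E_m(1-L_i)^+$. This is the total variation change in the run when cell $i$ is also made anomalous. Then $\sum_i\kappa_id_i^3\le32KB$. Consequently, if $0\le x_i\le\lambda\kappa_i$,*
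$$\sum_ix_id_i\le\Big(\sum_ix_i\Big)^{2/3}(32KB\lambda)^{1/3}.\tag{7}$$

*Proof.* If cell $i$ is sampled $N_i$ times, call $s_i\mathbf 1\{N_i>0\}+cN_i$ its *effort*. The efforts sum to at most $KB$. The total variation distance between $n$ samples of $f_i$ and of $g_i$ is at most $\sqrt{2nh_i}$. Coupling these samples gives
$$d_i\le\mathbf P_m(N_i>n)+\sqrt{2nh_i}.$$
Taking $n=0$ gives $\mathbf P_m(N_i>0)\ge d_i$. Taking $n=\lfloor d_i^2/(8h_i)\rfloor$ gives $\mathbf E_mN_i\ge(n+1)d_i/2\ge\theta_id_i^3/32$. Now sum over $i$, omitting cells with $h_i=0$, which have $d_i=0$. Hölder's inequality gives (7). ∎

**Lemma 2 (Testing and suppression).**

*(a) Let $a\le1/e$ and $a'\ge e$. Read fresh blocks of $\theta_i$ samples until their likelihood ratio leaves $(a,a')$, and accept if it leaves upward. On a normal cell, this test errs with probability at most $1/a'$ and has mean cost $O(\kappa_i\log(1/a))$. On the target, it errs with probability at most $a$ and has mean cost $O(\kappa_i\log a')$.*

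*(b) Suppressing a normal cell with $0<\omega_j<1$ takes $O(1+\log^+L_j)$ blocks in expectation, each of cost at most $\omega_j$.*

*Proof.* A block of at least $\theta_i$ samples has a likelihood ratio $X$ with $\mathbf E_0X^{1/2}=\mathbf E_iX^{-1/2}\le1/e$. Markov's inequality gives the costs in (a), and Ville's maximal inequality gives the errors.

For (b), let $z=z_{jk_j}$ if $k_j\ge0$, and $z=1$ otherwise. Then $\beta_jz\le\lambda\omega_j$ and $\mathbf P_0(X\le z)\ge1/8$. We are done after $k$ blocks if one has $X\le z$ and the product of the others is at most $1/L_j$. This fails with probability at most $(7/8)^k+k\sqrt{L_j}\,e^{1-k}$. Cap this bound at 1 and sum over $k$. ∎

### B. Proof of Proposition 1

**Lemma 3.** *Labels satisfying (P1)–(P3) can be computed from samples. Their number is bounded in terms of $K,\eta,\bar\omega,\gamma$.*

*Proof.* Form one measure by summing the $f_j$-laws of $z=\beta_jL_j(n)/\omega_j$ with weights $\omega_j$. Form another by summing the $g_m$-laws of $y=p_mL_m(n')$ with weights $p_m$. Both have mass $O_*(1)$. Using empirical quantiles, split each axis into $O(1/\gamma)$ pieces. Each piece is a point, or an interval carrying at most a fraction $\gamma$ of the mass. On each rectangle, let $\bar\psi$ be any one value of $\min\{G,z/y\}$.

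Fix $t\in(0,G)$, and consider the rectangles that meet both $\{z>ty\}$ and its complement. They form a monotone staircase, so there are $O(1/\gamma)$ of them. Those with two interval sides thus carry a fraction $O(\gamma)$ of the product measure. A point is a side of at most one such rectangle, whose other side is an interval, so the rest also carry a fraction $O(\gamma)$. Integrating over $t$ bounds the sum in (P3) by $O_*(\gamma)$. Include the cuts induced by these pieces, and those of (P1), in each partition.

For (P2), work backward through the long indices and then the short ones. If the next partition has $r$ labels, estimate both distribution functions of the chunk's log-likelihood ratio within $\gamma/(10r)$. The estimated probability of landing below a given cut is monotone in the current value. Hence $O(r^2/\gamma)$ further cuts make all these probabilities constant within $\gamma/(10r)$ on each label. Round them to multiples of $1/\lceil10r/\gamma\rceil$ and take differences. ∎

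For a policy that names a candidate or nothing, define
$$J'=\sum_{m\text{ candidate or }0}p_m\mathbf E_m[C+\text{loss}].$$
The loss is $\min\{1,Z_m/(p_mL_m)\}$ if the target $m$ is named, and 1 otherwise. Also put
$$Z'_m=\beta_0+\sum_{j\ne m,\ j\ge1,\ j\text{ not frozen}}\beta_jL_j.$$

**Lemma 4.** *(a) If a policy has $C\le H$ and declares the named candidate exactly when $Z_m<p_mL_m$, then $J\le J'+O(\eta)$.*

*(b) Some deterministic policy with $C\le H$ has $J'\le J^*+O(\eta)$, even with $Z'_m$ in place of $Z_m$.*

*Proof.* Let $C\le H$. Over ineligible cells, with their original weights, (7) gives $\sum_jp_jd_j=O(\eta^2)$. Also $\sum_jp_j\mathbf P_0(\delta=j)\le\eta^7$ over these cells. Eligible medium cells have total weight at most $1/G$. The non-candidates therefore contribute $p_0\mathbf E_0[C+1]+O(\eta)$ to the first sum in (2). For a candidate, a change of measure gives
$$\sum_{j\ne m}\beta_j\mathbf P_j(\delta=m)=p_m\mathbf E_m\Big[\mathbf 1\{\delta=m\}\frac{Z_m}{p_mL_m}\Big].\tag{8}$$
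This proves (a).

Since $J^*\le1$, cutting a near-optimal policy at $H$ loses $O(\eta)$. The same identities then give a policy with $J'\le J^*+O(\eta)$. Replacing $Z_m$ by $Z'_m$ raises its loss by at most $(Z'_m-Z_m)^+/Z'_m$. If $\lambda=0$ there is no change, so assume $\lambda>0$.

We claim that a normal cell with $\xi_j>0$ has, with probability at least $1/2$,
$$\beta_jL_j(n)\ge\lambda\xi_j/4\quad\text{for all }n\text{ of effort below }\xi_j/64.\tag{9}$$

If $k_j\ge1$, these $n$ are at most $2^{k_j-1}\theta_j$, and $z=z_{j,k_j-1}$ satisfies $\beta_jz\ge\lambda\xi_j/2$. A ratio that falls below $z/2$ by that time ends below $z$ with conditional probability at least $1/2$. So it falls below $z/2$ with probability at most $1/2$.

If $k_j=0$, then $\beta_j\ge\lambda\xi_j$, and these $n$ satisfy $nh_j\le1/32$. The probability that $L_j$ falls to $1/2$ is at most twice the total variation distance, hence at most $1/2$. This proves the claim.

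The events (9) are independent. By Chebyshev's inequality, the cells satisfying (9) have $\sum\xi_j\ge\eta^{-4}/3$, except with probability $O(\eta^4)$. Cells whose effort reaches $\xi_j/64$ have $\sum\xi_j\le64KH$. Outside the exceptional event we thus have
$$Z'_m\ge\beta_F+\lambda\eta^{-4}/16.$$
On the other hand, (7) applied to the frozen cells gives
$$\mathbf E_m(Z'_m-Z_m)^+\le\lambda+\beta_F^{2/3}(32KH\lambda)^{1/3}\le\eta\beta_F+O(\lambda\eta^{-3}).$$
The mean increase in loss is therefore $O(\eta)$. Fixing the policy's random seed proves (b). ∎

**Lemma 5.** *With probability at least $1/2$ over the offsets, the value of the game is at most $J^*+O(\eta)$.*

*Proof.* **Step 1: A reference experiment.** Take $\Gamma$ from Lemma 4(b). Before naming a small cell $j$, let it bring that cell's sample count up to $\lceil D\omega_j/c\rceil$, without changing the name. This costs $O_*(\gamma)$.

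Divide a run into rounds. Start a new round before any step that changes the set of sticky cells probed. Also start one before any step that would push the round's duration, plus its switching costs for small cells, above $\Delta$. Since $C\le2H$, there are at most $1+4H/\bar\omega+4H/\Delta<N_r$ rounds.

Draw the target, or none, according to $p$, and give each cell an infinite table of samples. If the target is small and crosses, form a *decoy* by replacing its table, from the start of the crossing chunk onward, by independent normal samples. Run $\Gamma$ on the decoy until the end of the round in which it first touches that chunk. Then announce the target, return to the start of that round, and continue on the true tables. The result is the true run with at most one extra round, which has the same sticky set as the round after it.

In each round, let $\mathcal A$ be the sticky set, and let $a_i$ be the time spent on long cell $i$, rounded up to a multiple of $\gamma$. Read the long cells as far as rule (b) prescribes. This covers all their samples used in the round.

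A live small cell, other than the announced target, *advances* when $\Gamma$ first touches its next chunk. The whole chunk is then read, and the cell moves to its new node. Weighting cells by size defines empirical masses $\hat\mu$, arrivals $\hat r$ and departures $\hat\nu$. Let $\hat\sigma$ count only each cell's first departure in the round. Let $\hat C$ and $\hat X$ be the game's cost and loss computed from these quantities.

**Step 2: The cost.** A small cell that advances in a round either pays its switching cost there or was already being probed when the round began. At most $K$ cells are of the second kind. Hence
$$\hat C\le C+\Delta+O_*(\gamma)+Y.$$
Here $Y$ sums, over rounds, the positive part of the duration of the chunks begun by normal small cells minus the time spent on those cells.

Condition on the tables and on the target's offset. The sample indices $(n,n']$ that a round takes from a normal small cell $j$ are then fixed. Every index above 1 starts a chunk with probability $1/\ell_j$, if we extend the checkpoints indefinitely. The chunks starting in $(n,n']$ therefore have mean total duration at most $c(n'-n)$, plus $c(\ell_j-1)\le\omega_j/D$ if $n=0<n'$. This last case occurs at most twice per cell.

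These durations are independent across cells and have variances $O(\omega_j^2)$. Thus $\mathbf EY\le2\Omega/D+O_*(\gamma)$. By Markov's inequality, with probability at least $1/2$ the offsets satisfy $\mathbf E\hat C\le\mathbf EC+O(\eta)$. Fix such offsets.

**Step 3: The loss.** A small target fails to cross with probability at most $\sqrt De^{-D}$, since its last short checkpoint is at least $D\theta_m$. Apart from this event, a small target that is named has been announced.

All additional samples read in the experiment can be read adaptively after the original run of $\Gamma$. Under $\mathbf P_m$, the ratio $Z'_m/L_m$ is a martingale during this reading. By Jensen's inequality, including these samples does not increase the mean loss. Neither does deleting medium cells or truncating each term as in $\psi_{jm}$.

A normal small cell has been read beyond its final node only if it is no longer live. The cells that cross have expected total size at most $\Omega/D$. Those that reach the last checkpoint have total size $O(H/D)$. Reading them at their final nodes changes the mean loss by $O(G(\Omega+H)/D)=O(\eta)$. Applying (P3), we obtain
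$$\mathbf E[\hat C+\hat X]\le J^*+O(\eta).\tag{10}$$

**Step 4: A strategy.** The player simulates this experiment. It draws private normal tables for all cells that are not big. It builds each chunk of a big cell from its conditional law given the earlier samples and the revealed label. For this it uses $g_i$ if the label lies above the grid of (P1), and $f_i$ otherwise.

This reproduces each chunk within total variation $O(\gamma)$ under every hypothesis. Indeed, inside the grid the two conditional laws have density ratio within $e^{\pm\gamma}$. A normal cell lies above the grid, or a target below it, with probability at most $\gamma$. The labels themselves are covered by (P2).

In each round the player uses the simulated $\mathcal A$ and $a_i$, together with
$$\alpha_u=\hat\sigma_u/\hat\mu_u,\qquad\alpha'_u=(\hat\nu_u-\hat\sigma_u)/\hat r_u,$$
rounded down, where $0/0=0$.

If $(u,u')$ is announced, the player picks a cell $j$ that advanced from $u$ in that round, with probability $\omega_j/\hat\nu_u$. It treats $j$ as the target, rebuilds its table from that chunk onward under $g_j$ given the game's labels, and repeats the round. If any of these operations is impossible, it stops.

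**Step 5: The flows agree.** When a simulated small cell advances, its new chunk is independent of everything read before. By (P2) and orthogonality of martingale increments, in each round
$$\mathbf E\|\hat r-\hat\nu q^f\|_1=O_*(\gamma+n_*\sqrt{\underline\omega})=O_*(\gamma).$$
Rounding $\alpha,\alpha'$ and removing the announced cell displace a further mass $O_*(\gamma)$.

Thus the empirical quantities satisfy (4) up to errors of mean $O_*(\gamma)$. For fixed actions, (4) is linear and moves mass through at most $D^2+3$ layers without creating any. The vectors $\hat\mu,\hat\sigma,\hat\nu$ are therefore within $O_*(\gamma)$ of $\mu,\sigma,\nu$ in mean $\ell^1$ distance. The strategy's mean payment is $\mathbf E[\hat C+\hat X]+O_*(\gamma)$, with the expectation taken in the simulation.

**Step 6: The laws agree.** If the state is big or "none", Step 4 shows that the simulation is within total variation $O_*(\gamma)$ of the reference experiment.

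Consider the state "small". In the reference experiment, let $j$ be the target, $n$ the start of its crossing chunk, and $u'$ its crossing node. The joint density of these and the decoy tables, relative to $\mathbf P_0$, is
$$\varphi_{jnu'}=p_jL_j(n)\,\mathbf P_j(u'\mid L_j(n))\,\mathbf 1\{j\text{ is live at }n\}.$$
The sum $\varphi$ of these densities has independent contributions from different $j$, each bounded by $O_*(p_j)$, and $p_j\le\underline\omega$. Its mean is within $\sqrt De^{-D}$ of $p_s$. Hence
$$\mathbf E_0|\varphi-p_s|\le\sqrt De^{-D}+O_*(\gamma).$$

Fix the decoy tables, which determine the run with no announcement. For each advance $(j,n)$ in that run, from a node $u$, the reference experiment announces $u'$ with weight $\varphi_{jnu'}$. The simulation does so with weight $\nu_uw(u,u')\omega_j/\hat\nu_u$, until the total reaches $p_s$.

Before this truncation, the two lists of weights are within $O_*(\gamma)$ in mean $\ell^1$ distance, by (3) and Step 5. The truncation, and the difference between the weights of no announcement, are bounded by a constant times this distance plus $|\varphi-p_s|$. After an announcement, the two experiments agree up to $O_*(\gamma)$ by (P2).

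The total variation distance is thus $O(\sqrt De^{-D})+O_*(\gamma)$. Since $\hat C+\hat X=O(D^2)$ always, (10) carries over to the strategy. ∎

**Lemma 6.** *For all offsets, the stage has $J$ at most the value of the game plus $O(\eta)$.*

*Proof.* By Lemma 4(a), it suffices to bound $J'$. The tests in Step 5 of the design are all correct except with probability $2\eta^2$. Since the stage is cut at $H$, we may replace their verdicts by the truth at a loss of $O(\eta)$. Their mean cost is $O(\Omega D^{-1}\log(1/\eta))+O_*(\gamma)=O(\eta)$. There are $O(\eta/\Delta)$ long cells, so their buffers also cost $O(\eta)$.

Call the labels of the long cells, together with the announcement, the *view*. Its law is within $O_*(\gamma)$ of its law in the game. For big cells this follows from (P2). For a small target, fix the labels of the big cells, which fixes all actions before an announcement. The probability that $j$ is the target and is announced as $(u,u')$ in a given round is
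$$\mathbf E_0\big[p_jL_j\,\mathbf P_j(u'\mid L_j);\ j\text{ leaves }u\text{ in that round}\big],$$
where $L_j$ is evaluated at $u$. By (P2) and (3), the sums over $j$ equal $\nu_uw(u,u')$ up to a total error $O_*(\gamma)$. They add up to at most $p_s$, so the truncation in rule (d) also has effect $O_*(\gamma)$.

Given the view, the normal small cells move independently. Each path is within total variation $O_*(\gamma)$ of the chain whose mean flows are (4). By Chebyshev's inequality, the real masses and flows are within $O_*(\gamma)$ of the game's in mean.

The wrap-around schedule never probes a cell on two machines at once, because $a_i\le\Theta$. No small visit starts later than the average load of the $K-|\mathcal A|$ machines, and each lasts at most $(D+2)\underline\omega$. A non-sticky long cell is started at most twice per round. Each round therefore costs, in mean, at most its cost in the game plus $O_*(\gamma)$.

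Suppose the target $m$ is named and $\Sigma<1$. The dummy term gives $p_mL_m>\beta_0\ge\lambda$. The cells to be suppressed have total size at most $2/G$. Ville's inequality gives $\mathbf E_0(1+\log^+\sup_nL_j(n))^2\le5$. By Lemma 2(b) and Cauchy–Schwarz, suppression has mean cost $O(\sqrt{\Omega/G})=O(\eta^2)$ and uses $O(M)$ blocks on average. It is therefore abandoned with probability $O(\eta)$.

If suppression finishes, then $Z_m/(p_mL_m)\le\Sigma+2/G$. Here we use that frozen cells are never probed and that the samples of correct tests only lower this ratio. By (P3) and the agreement of the masses, $\min\{1,\Sigma\}$ differs from (5) by $O(\eta)$ in mean.

Finally, the game has value at most 1, so the mean cost is $O(1)$ and the cut at $H$ adds $O(\eta)$. ∎

If $c\ge\bar\omega$, the game and the real problem have identical costs. Lemmas 5 and 6 then follow from the construction of samples from labels and the estimates of the loss alone. **This proves Proposition 1.**

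### C. Proof of Theorem 1

Let $\rho^k_m$ be the probability under $\mathbf P_m$ of reaching stage $k$. By construction,
$$\pi_m\rho_m^k\le p_m^k\le\pi_m\min\{1,\rho_m^k+N\zeta\}.\tag{11}$$
Hence $\sum_kJ_k$ covers all costs and errors, except a fraction $v$ of the errors made in stages $1,\dots,N$ under hypotheses in $T$. That remainder is at most $v\sum_{j\in T}\pi_j(1-\rho_j^{N+1})$, which the last two terms of (6) cover. **This proves Statement 1.**

If $R^*<c$, immediate declaration is optimal. Otherwise, cut a near-optimal policy at $1/\epsilon$, declaring any cell at the cut. This gives a policy $\Gamma^*$ with $C\le1/\epsilon$ and risk $R\le(1+O(\epsilon))R^*$. Below, $C$ and $\delta$ refer to $\Gamma^*$. Define
$$x_m=\mathbf E_mC+\mathbf P_m(\delta\ne m)+\pi_m^{-1}\sum_{j\ne m}\pi_j\mathbf P_j(\delta=m),$$
so that $\sum_m\pi_mx_m\le2R$. Let $m^*$ be the cell with $\mathbf P_0(\delta=m^*)>1/2$, if there is one.

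We analyze one guess, starting with $R\le R_0<2R$. The intervals $(b^{40},b^{1/2}]$ are disjoint, so we can choose $b$ with
$$x_{m^*}\notin(b^{40},b^{1/2}],\qquad\sum_{m:\ b^{40}<x_m\le b^{1/2}}\pi_mx_m\le2\epsilon R.\tag{12}$$
Next, put
$$\chi(x)=\sum_{k=1}^N\big[x\mathbf 1\{\epsilon^4B_k<x\le B_k\}+B_k\mathbf 1\{B_k<x\}\big].$$
As $l$ varies, the prices run through distinct terms of a geometric sequence of ratio $\epsilon^4$. The sum of $\chi(x)$ over $l$ is therefore at most $3x$. Choose $l$ with
$$\sum_m\pi_m\big[\chi(x_m)+\mathbf E_m\chi(C)\big]=O(\epsilon R).\tag{13}$$

Let $R_T\le\min\{R,\Pi\}$ be the infimum of (1) with the sum restricted to $T$. Choose $v$ with $|v\Pi-R_T|\le b^7\Pi$. For small $b_0$, we have $b^{25}\le B_N\le b^{24}$, and stages $1,\dots,N$ cost at most $b^{21}$ in total.

Let $V=\sum_{k\le N}J_k$ and $W=\sum_{k\le N+1}B_{k-1}|p^k|$. Since $B_k|p^{k+1}|\le J_k+\zeta\Lambda B_{k-1}|p^k|$ and $B_0\le R$, we have $W\le2(V+R)$. Call a quantity *negligible* if it is $O(\epsilon(V+R))$. The total design and estimation errors are negligible.

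**Lemma 7.** *We have $\Pi=O(b^{-6}R)$. Every policy of cost at most $b^{21}$ satisfies $\sum_{j\in T}\pi_jd_j=O(bR)$, where $d_j$ is the total variation distance between its runs under $\mathbf P_j$ and $\mathbf P_0$.*

*Proof.* Cut $\Gamma^*$ at 1. It is correct on a prior mass at least $\Pi-R$ within $T$. Comparing with $\mathbf P_0$ and using (7),
$$\Pi-R\le\max_{j\in T}\pi_j+\Pi^{2/3}(32Kb^{-6}R_0)^{1/3}.$$
As $\max_{j\in T}\pi_j\le b^{-6}R_0$, this gives the first claim. The second follows from (7). ∎

Let $\pi_my_m$ be the contribution of $H_m$ to the first sum in (2), added over stages $1,\dots,N$. Then $\sum_m\pi_my_m\le V$. Under $H_m$, one run of stages $1,\dots,k-1$ has mean cost at most $y_m$, and $\rho_m^k\le y_m/B_{k-1}$.

**Lemma 8 (Confirmation).** *Let $2\le k\le N+1$ and $x_m\le\epsilon^4B_{k-1}$, and put $r=\lfloor(B_{k-1}/x_m)^{1/4}\rfloor$. There is a procedure that accepts almost surely under $H_m$, at mean cost at most $2B_{k-1}/r^2$. Its acceptance probabilities $A_j$ under the other hypotheses satisfy*
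$$\sum_{j\ne m}p_j^k\,\mathbf P_j(\delta=m)A_j\le\pi_m\big[(y_m+4x_m)/r+N\zeta x_m\big].\tag{14}$$

*Proof.* If $y_m\ge rx_m$, accept at once. The left side of (14) is at most $\pi_mx_m\le\pi_my_m/r$.

Otherwise, run stages $1,\dots,k-1$ repeatedly, in batches of $r$ independent runs. Accept after batch $n$ if fewer than $n$ runs so far have passed all these stages.

Under $H_m$ we have $\rho_m^k\le r^{-3}$, so a batch produces at most $1/2$ such runs on average. By Wald's identity, the mean number of batches is at most 2. The mean cost is at most $2ry_m\le2B_{k-1}/r^2$.

Under $H_j$, write $\rho=\rho_j^k$. If $r\rho\ge4$, an exponential moment bound gives
$$A_j\le\sum_{n\ge1}e^{n-1-nr\rho/2}\le2e^{-r\rho/2}.$$
Hence $\rho A_j\le4/r$ in all cases. Now apply (11). ∎

Since $r\ge1/\epsilon$ and $r$ grows geometrically with $k$, the sum of (14) over all admissible $m$ and $k$ is negligible.

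**Lemma 9.** *$V+v\Pi\le R+O(\epsilon(V+R))$.*

*Proof.* Compare stage $k\le N$ with the following policy, cut at $B_k$. Run $\Gamma^*$, and let $m$ be its answer.

- If $m\in T$ or $x_m>B_k$, pass.
- Otherwise, if $k\ge2$ and $x_m\le\epsilon^4B_{k-1}$, declare $m$ when the procedure of Lemma 8 accepts.
- Otherwise, declare $m$ at once.

Each cell falls under one of these rules. We bound its terms in the first sum of (2), and the wrong declarations of that cell, summed over $k$.

A cell under the first rule contributes at most $2B_k\pi_m$. The total is negligible by (13) and Lemma 7.

A cell under the second rule contributes $O(\epsilon B_{k-1})p_m^k$ to the first sum, by Lemma 8 and Markov's inequality for the cut. The total is $O(\epsilon W)$. Its wrong declarations are covered by (14).

Let $\mathcal E=\{C\le B_N,\ \delta\notin T\}$. A cell under the third rule contributes at most
$$\pi_m\mathbf E_mC+\sum_{j\ne m}\pi_j(1-v\mathbf 1\{j\in T\})\,\mathbf P_j(\mathcal E,\delta=m),\tag{15}$$
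plus $\pi_mB_k[\mathbf P_m(C>B_k)+\mathbf P_m(\delta\ne m)]$. The latter terms are negligible by (13) and $\sum_kB_k\le\epsilon$. A cell falls under this rule for at most two values of $k$. If it does so twice, then $\chi(x_m)\ge x_m$, while (15) is at most $\pi_mx_m$. Thus, up to negligible terms,
$$V\le\sum_{m\notin T}\pi_m\mathbf E_m[C+\mathbf 1\{\delta\ne m\}]+(1-v)\sum_{j\in T}\pi_j\mathbf P_j(\mathcal E).\tag{16}$$

It remains to bound from below the risk of $\Gamma^*$ on $T$. For $j\in T$, the event $\mathcal E$ is an error. This event is determined by the history of $\Gamma^*$ cut at $B_N$. Let $Y_j\le1+1/\epsilon$ be the conditional remaining cost plus loss under $H_j$, given that history.

One policy for the problem restricted to $T$ draws this history privately from $\mathbf P_0(\cdot\mid\mathcal E^c)$ and then continues $\Gamma^*$ on real samples. It pays at most $B_N$ in additional switching costs. Therefore
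$$\mathbf P_0(\mathcal E^c)R_T\le\sum_{j\in T}\pi_j\mathbf E_0[Y_j\mathbf 1_{\mathcal E^c}]+B_N\Pi.$$
By Lemma 7, we may replace $R_T$ by $v\Pi$, and $\mathbf P_0$ by $\mathbf P_j$ on both sides, with error $O(bR/\epsilon)=O(\epsilon R)$. The risk of $\Gamma^*$ on $T$ is thus at least
$$\sum_{j\in T}\pi_j\big[\mathbf P_j(\mathcal E)+v\mathbf P_j(\mathcal E^c)\big]-O(\epsilon R).$$
Adding $v\Pi$ to (16) completes the proof. ∎

**Lemma 10.** *$J_{N+1}\le\rho_0^{N+1}v\Pi+O(\epsilon(V+R))$.*

*Proof.* Let $\mathcal S=\{j\notin T:x_j>b^{40}\}$. We first show that $\sum_{j\in\mathcal S}\kappa_j=O(b^3)$.

The cells of $\mathcal S$ with $x_j>b^3$ have total prior at most $2R/b^3$. Since $\bar\kappa_j<b^6\pi_j/R_0$ outside $T$, they contribute at most $2b^3$. Every other cell $j\in\mathcal S$ differs from $m^*$, by (12). The policy $\Gamma^*$ cut at $4b^3$ declares it with probability at least $3/4$ under $H_j$, and at most $1/2$ under $\mathbf P_0$. So $d_j\ge1/4$, and Lemma 1 bounds these cells' contribution by $O(b^3)$.

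Define a fallback procedure as follows. Test each $j\in\mathcal S$ with thresholds $b^3$ and $1/\kappa_j$, and declare the first cell accepted. By Lemma 2, these tests have total mean cost and error probability at most $b^2$. If none accepts, run a policy of cost at most $1/\epsilon$ whose conditional risks $r_j$ satisfy $\sum_{j\in T}\pi_jr_j\le R_T+O(\epsilon R)$.

Compare the last stage with this policy. Run $\Gamma^*$, with answer $m$. If $x_m\le b^{40}$, declare $m$ after confirmation by Lemma 8. If $b^{40}<x_m\le b^{1/2}$, declare it at once. Cut this part at $b$. If nothing has been declared, use the fallback.

Wrong declarations before the fallback are negligible by (12) and (14). We bound the remaining terms according to the true cell $m$.

If $x_m\le b^{40}$, then $r\ge b^{-3}$ in Lemma 8. The first part has mean cost $O(b^6B_N)$ and fails to declare $m$ with probability $O(b^5B_N)$. These hypotheses contribute $O(\epsilon W)$ in total.

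If $b^{40}<x_m\le b^{1/2}$, the first part has mean cost at most $x_m$. If $x_m>b^{1/2}$, it costs at most $b\le b^{1/2}x_m$. Both totals are negligible. In either case the fallback is reached with probability at most $x_m/b$, so these hypotheses bring it a mass at most $2R/b$. They all lie in $\mathcal S\cup T$. Their fallback risk is therefore at most
$$O(bR/\epsilon)+\sum_{j\in T}p_j^{N+1}r_j.$$

Finally, (11) and Lemma 7 give
$$\sum_{j\in T}\big|p_j^{N+1}-\pi_j\rho_0^{N+1}\big|=O(bR).\tag{17}$$
Since $r_j\le1+1/\epsilon$, the last sum is at most $\rho_0^{N+1}v\Pi+O(\epsilon R)$. ∎

Lemma 9 implies $V=O(R)$. Substituting Lemma 10 and (17) into (6), and using Lemma 9 again,
$$\hat R\le V+\rho_0^{N+1}v\Pi+(1-\rho_0^{N+1})v\Pi+O(\epsilon R)\le(1+O(\epsilon))R^*.$$
The output has the smallest score. Rescaling $\epsilon$ **proves Statement 2.**

For the running time, we suppress factors depending on $K,\epsilon$. There are $O(\log(2/c))$ guesses, stages per guess, and quantiles per cell in a stage. The labels of each cell and the game have bounded size. A simulated stage reads $O(M\log(2/c))$ blocks in expectation.

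By (8), the value $J$ of a designed stage is the mean of a variable bounded by $(H+1)B|p|$. Every estimate is thus of a bounded mean or a distribution function, to inverse polynomial accuracy. By the Hoeffding and Dvoretzky–Kiefer–Wolfowitz inequalities, polynomially many samples and logarithmically many repetitions make all estimates and stage designs succeed with probability at least $0.9$. Aborting at ten times the bound on the expected running time loses a further probability at most $0.1$. **This proves Statement 3.** ∎
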